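\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Strict convexity of the KdV Hamiltonian]{Strict convexity and optimal bounds for the KdV Hamiltonian in action variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hessian of the non-linear part $V$ of the periodic KdV Hamiltonian is coercive at every point of the octant $\ell^2_+$ of actions, and that $V$ grows polynomially. Both statements were conjectured by Korotyaev and Kuksin. On the ball of radius $r\ge1$ the Hessian lies between $cr^{-2/5}$ and $Cr^{2/5}$, and on the sphere of radius $r$ we have $cr^{5/3}\le V\le Cr^{12/5}$. All four exponents are optimal. The proof diagonalizes the Hessian by means of the slit heights of the quasimomentum and uses potential theory in the comb domain.
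\end{abstract}

\maketitle

\section{Introduction and Main results}

The KdV equation
$$
q_t=-q_{xxx}+6qq_x,\qquad x\in\R/\mathbb Z,\qquad \int_0^1q\,dx=0,
$$
has global Birkhoff coordinates in each Sobolev space of order at least $-1$, see \cite{KP,KMT}. Its Hamiltonian depends only on the corresponding actions $I=(I_n)_1^\infty$, and we split it as
\begin{equation}\label{defV}
\int_0^1\Big(\frac12 q_x^2+q^3\Big)dx=K(I)=P_3(I)-V(I),\qquad P_j=\sum_{n\ge1}(2\pi n)^jI_n .
\end{equation}
Let $\ell^p_+$ be the octant of non-negative sequences in $\ell^p$. The letters $c,C$ denote positive absolute constants, and $A\asymp B$ means $cA\le B\le CA$.

Korotyaev and Kuksin \cite{KK} extended $V$ to a continuous convex function on $\ell^2_+$ and estimated it from both sides. In terms of $r=\|I\|_2$, their lower bound is $cr^2(1+r)^{-1/2}$, and their upper bound contains a factor $e^{C\sqrt r}$. They left open three problems.

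\smallskip
(A) Prove that $V$ is strictly convex on the whole of $\ell^2_+$.

(B) Prove that $V$ is bounded by a polynomial in $\|I\|_2$.

(C) Decide whether $V-3\|I\|_2^2$ extends continuously to a larger space.
\smallskip

Kappeler, Maspero, Molnar and Topalov \cite{KMMT} proved that $V$ is real analytic in a neighbourhood of $\ell^2_+$ in $\ell^2$, with $dV(0)=0$ and $d^2V(0)=6\,\mathrm{Id}$. This gives the coercivity estimate $d^2V(I)(J,J)\ge m(I)\|J\|_2^2$, $m(I)>0$, for small $I$. Kappeler and Molnar \cite{KM} obtained it on an open dense subset of $\ell^2_+$, and recently Huang \cite{H} obtained it at every finitely supported $I$. These statements do not cover all of $\ell^2_+$ and do not give the size of $m(I)$ for large $I$.

We solve (A)--(C). The Hessian turns out to be governed by the number
$$
H=H(I)=\sup_{n\ge1} h_n,
$$
where $h_n$ is the maximum of the Lyapunov exponent of $-d^2/dx^2+q$ in its $n$-th spectral gap (the Marchenko--Ostrovski height, see Section 2).

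\begin{theorem}\label{T1}
For all $I\in\ell^2_+$ and all real $J\in\ell^2$,
\begin{equation}\label{main}
\frac{c}{1+H}\,\|J\|_2^2\le d^2V(I)(J,J)\le C(1+H)\|J\|_2^2 ,
\end{equation}
and
\begin{equation}\label{HI}
1+H\le C\min\big\{(1+\|I\|_2)^{2/5},\ (1+\|I\|_\infty)^{1/2}\big\}.
\end{equation}
\end{theorem}

The next theorem gives the exact orders of $V$ and of its Hessian.

\begin{theorem}\label{T2}
For all $r>0$, with $I$ ranging in $\ell^2_+$ and $J$ in the unit sphere of $\ell^2$,
\begin{align}
\inf_{\|I\|_2=r}V(I)&\asymp \frac{r^2}{(1+r)^{1/3}},&
\sup_{\|I\|_2=r}V(I)&\asymp r^2(1+r)^{2/5},\label{growth}\\
\inf_{\|I\|_2\le r,\,J}d^2V(I)(J,J)&\asymp \frac1{(1+r)^{2/5}},&
\sup_{\|I\|_2\le r,\,J}d^2V(I)(J,J)&\asymp (1+r)^{2/5}.\label{sharp}
\end{align}
\end{theorem}

The KdV frequencies are $(2\pi n)^3-\pa V/\pa I_n$. Integration of \eqref{sharp} along segments and the inverse function theorem show that they determine the invariant torus in a stable way.

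\begin{corollary}
The map $\nabla V:\ell^2_+\to\ell^2$ is injective, and near each point of $\ell^2_+$ it is the restriction of an analytic diffeomorphism between open subsets of $\ell^2$. If $\|I\|_2,\|I'\|_2\le r$, then
\begin{gather*}
\langle\nabla V(I)-\nabla V(I'),I-I'\rangle\ge c(1+r)^{-2/5}\|I-I'\|_2^2,\\
\|\nabla V(I)-\nabla V(I')\|_2\le C(1+r)^{2/5}\|I-I'\|_2 .
\end{gather*}
\end{corollary}

Our last result answers (C) completely in the scale $\ell^p$.

\begin{theorem}\label{T3}
For every $2\le p<\infty$ the function $V(I)-3\|I\|_2^2$ extends continuously to $\ell^p_+$. This fails for $p=\infty$: the function is unbounded on $\{I\in\ell^2_+:\|I\|_\infty\le\ve\}$ for each $\ve>0$.
\end{theorem}

{\bf Remarks.} 1) By \eqref{HI}, the convexity is uniform on the sets $\|I\|_\infty\le r$, although they are unbounded in $\ell^2$.

2) By \eqref{HI} and \eqref{sharp}, neither power of $1+H$ in \eqref{main} can be improved.

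3) We start from the identity \eqref{hess}, which diagonalizes the Hessian. It is a residue formula of the kind known in Whitham theory \cite{D,Kr}. Its weights are the derivatives of the quasienergy at the critical points of the quasimomentum. Their non-vanishing underlies the non-degeneracy theorem of Krichever and Bikbaev--Kuksin \cite{BiKu}. Our contribution is the estimates of Sections 3--5, which do not depend on the number of open gaps.

\section{Quasimomentum and the Hessian}

{\bf 2.1. The Hill operator.}
The facts in 2.1 and 2.2 are known, see \cite{MO,K,KP,KMT,KK}. A sequence $I\ge0$ with $P_{-1}<\infty$, in particular any $I\in\ell^p_+$ with $p<\infty$, is the action vector of an isospectral torus of zero-mean potentials $q$ of Sobolev order $-1$. Let $\la_0^+<\la_1^-\le\la_1^+<\dots$ be the band edges of $-d^2/dx^2+q$, and put
$$
\g_0=(-\infty,\la_0^+),\qquad \g_n=(\la_n^-,\la_n^+),\quad n\ge1 .
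$$
Unlike \cite{KK}, we do not shift $\la_0^+$ to the origin. The Lyapunov function $\D(\la)$ (half the trace of the monodromy) is entire of order $1/2$. The zeros $E_n$ of $\D$ and $\la_n$ of $\D'$ are real and simple, and $E_n<\la_n^-\le\la_n\le\la_n^+<E_{n+1}$. The heights $h_n\ge0$ are defined by $\cosh h_n=|\D(\la_n)|$.

The quasimomentum $k=u+iv$ satisfies $\cos k(\la)=\D(\la)$ and maps the upper half-plane $\C_+$ conformally onto the comb
$$
\cK=\{u>0,\ v>0\}\setminus\bigcup_{n\ge1}[\pi n,k_n],\qquad k_n=\pi n+ih_n .
$$
It is continuous up to $\R$, and $\Re k'>0$ in $\C_+$. On $\R$ the function $u$ is non-decreasing, $u=\pi n$ on $\g_n$, and $v=0$ on the spectrum. On $\g_n$, $n\ge1$, the function $v$ increases up to $v(\la_n)=h_n$ and then decreases. We identify $\C_+$ with $\cK$ by this map and write $y=\Im\la$.

We use the following results of \cite[Section 2.4, Lemmas 3.1, 3.2, 4.1]{KK}:
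\begin{equation}\label{act}
I_n=\frac2\pi\int_{\g_n}v\,dt,\qquad \int_{\g_n}v^3dt\asymp h_n^2I_n,\qquad V=16\sum_{n\ge1}n\int_{\g_n}v^3dt,
\end{equation}
where the last identity is needed only for smooth $q$, and
\begin{equation}\label{tail}
nh_n^2\le \Theta(P_{-1})\,I_n
\end{equation}
with an increasing function $\Theta$. Since the inverse Birkhoff map is continuous, $\la_n^\pm$, $h_n$ and $\D$ (locally uniformly in $\la$) depend continuously on $I\in\ell^p_+$, $p<\infty$. By \eqref{tail}, so does $H$.

\medskip
{\bf 2.2. Finite-gap actions.}
Let $\cO_N$ be the set of $I$ with $I_n>0$ for $n\le N$ and $I_n=0$ for $n>N$. Every $I\in\ell^2_+$ is the limit of a sequence $I^N\in\cO_N$. \emph{Until 4.3 we assume that $I\in\cO_N$}, and $m,n$ run from $1$ to $N$ unless stated otherwise. Then
$$
k'(\la)=\frac{\prod_n(\la-\la_n)}{2\sqrt{(\la-\la_0^+)\prod_n(\la-\la_n^-)(\la-\la_n^+)}},
$$
with parameters depending analytically on $I\in\cO_N$. At infinity there is a convergent expansion in odd powers of $\la^{1/2}$ with real coefficients,
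\begin{equation}\label{as}
k=\la^{1/2}-\frac{P_1}{4}\la^{-3/2}-\frac{K}{16}\la^{-5/2}+\dots
\end{equation}
Thus $\la-k^2$ is a real power series in $k^{-2}$ without constant term. The function $\la(k)$ continues analytically across $\pa\cK$ (from each side of a slit) except at the tips $k_n$, where
\begin{equation}\label{tip}
(\la-\la_n)^2=2i\nu_n(k-k_n)(1+o(1)),\qquad k''(\la_n)=-i/\nu_n,\quad \nu_n>0 .
\end{equation}

{\bf 2.3. Variation of the heights.}
For $J\in\R^N$ let $\pa_J=\sum J_n\pa/\pa I_n$, taken at fixed $\la$. In particular, $\pa_I$ is the radial derivative. Put
$$
x_n=\nu_n\pa_Jh_n,\qquad X_J(\la)=\sum_n\frac{x_n}{\la-\la_n},\qquad
M_{mn}=-\frac2\pi\int_{\g_m}\frac{v'(t)\,dt}{t-\la_n},\quad 0\le m\le N,
$$
and $M=(M_{mn})_{m,n=1}^N$. The first formula below is L\"owner's equation for the comb; compare the isoperiodic deformations of \cite{GS}.

\begin{lemma}\label{Lvar}
We have $\pa_Jk=-k'X_J$ and $J=Mx$. Moreover,
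\begin{equation}\label{M}
M_{mn}=-\frac2\pi\int_{\g_m}\frac{v(t)\,dt}{(t-\la_n)^2}<0\quad(m\ne n),\qquad \sum_{m=0}^NM_{mn}=0 .
\end{equation}
The matrix $M$ is invertible and $M^{-1}$ has non-negative entries.
\end{lemma}

\begin{proof}
The function $\pa_Jk/k'=\pa_J\D/\D'$ is meromorphic, and it is $O(1/\la)$ by \eqref{as}. For every $n\ge1$ we have $(\pa_J\D)(\la_n)=(-1)^n\pa_J\cosh h_n$, which vanishes for $n>N$. For $n\le N$ we have $\D''(\la_n)=-(-1)^n\nu_n^{-1}\sinh h_n$, so the residue at $\la_n$ is $-x_n$. This proves the first formula, and differentiation of \eqref{act} gives $J=Mx$.

The first identity in \eqref{M} is an integration by parts. The second is the imaginary part of Cauchy's theorem for $k'/(\la-\la_n)$ in $\C_+$. Hence $M=(1-P)\operatorname{diag}(M_{nn})$, where $M_{nn}>0$ and $P$ has non-negative entries and column sums less than $1$. The Neumann series gives the last claim.
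\end{proof}

{\bf 2.4. The Hessian.}
Define
$$
a_n=3\,\pa_Ih_n,\qquad F(\la)=3(\la-X_I(\la))=3\la-\sum_n\frac{a_n\nu_n}{\la-\la_n}.
$$
By Lemma \ref{Lvar} with $J=I$ and by \eqref{tip},
\begin{equation}\label{F}
\int_{\g_m}Fv'\,dt=-3\int_{\g_m}v\,dt+\frac{3\pi}2I_m=0,\qquad (Fk')(\la_n)=ia_n .
\end{equation}
So $F\,dk$ is the differential of the quasienergy.

\begin{lemma}
For every $J\in\R^N$,
\begin{equation}\label{hess}
Q:=d^2V(I)(J,J)=16\sum_n a_n\nu_n(\pa_Jh_n)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $P_1,P_3$ are linear, \eqref{as} gives $\pa_J^2k=\frac Q{16}\la^{-5/2}+O(\la^{-7/2})$. Let $G$ be the primitive of $\pa_J^2k$ in $\C_+$ vanishing at infinity. Fix a point $t_0$ inside the unbounded band. By \eqref{act}, on each band $\Im\int_{t_0}^\la k\,d\la$ is a linear function of $I$. Hence $G$ is real inside all bands. Put $X=X_J$ and $\Phi=k'X^2-G$. Since $\pa_J^2k=(k'X)'X-k'\pa_JX$, we get
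$$
\Phi'=k'\,(XX'+\pa_JX).
$$
The last factor is a real rational function with poles only at the points $\la_n$. So $\Phi$ is bounded near the band edges, and $\Phi'$ is purely imaginary on the gaps. As $G$ is regular at $\la_n$, the function $\Phi$ has there at most a simple pole, with the imaginary residue $-ix_n^2/\nu_n$. It follows that $\Re\Phi$ is constant on each $\g_n\setminus\{\la_n\}$ and is zero on $\g_0$. On the bands $\Phi$ is real.

Integrate $\Phi Fk'$ over the boundary of a large upper half-disc, indented at the points $\la_n$, and take the imaginary part. In the limit the real axis contributes nothing, by the above and \eqref{F}. The indentation at $\la_n$ contributes $-\pi a_nx_n^2/\nu_n$. Finally, $\Phi Fk'=Q/(16\la)+O(\la^{-2})$, so the large arc contributes $\pi Q/16$.
\end{proof}

\section{Estimates in the comb}

{\bf 3.1. The weights $a_n$.}
We work with the operator
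$$
\cL=-\pa_u^2-\pa_v^2+2v^{-2}.
$$
It obeys the maximum principle: if $w$ is continuous in a domain, $\cL w\ge0$ as a distribution, and $\liminf w\ge0$ at the boundary and at infinity, then $w\ge0$. Indeed, $w$ is superharmonic on the set $\{w<0\}$.

Let $f$ be one of the functions $F$, $-X_J$, and let $\Omega_f=\int_{\la_0^+}^\la fk'\,d\la$. Then $\Im\Omega_f$ is constant on each band and $\Re\Omega_f$ is constant on each gap. In particular, $\Re\Omega_f$ is a continuous function of $k$ in the closed quadrant. Put
\begin{equation}\label{U}
U_f(k)=\frac1v\int_0^v\Re\Omega_f(u+is)\,ds-\Re\Omega_f(k),\qquad W=U_F,\qquad \tau=U_{-X_J}.
\end{equation}

\begin{lemma}\label{LU}
The functions $W,\tau$ are continuous in the closed quadrant and vanish on $\pa\cK$. At infinity $W-2uv^2\to0$ and $\tau\to0$. In $\cK$,
\begin{equation}\label{eq}
\cL W=0,\qquad \cL\tau=\frac{\sigma}{v},\qquad\text{where}\quad \sigma=\frac\pi2\sum_mJ_m\,\delta(u-\pi m).
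\end{equation}
Moreover, $W/y\to a_n$ as $k\to k_n$ vertically from above.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{U}. The second follows from $\Omega_F=k^3+\mathrm{const}+O(1/k)$ and $\Omega_{-X_J}=\mathrm{const}+O(1/k)$. For $Z=vU_f$ the Cauchy--Riemann equations give, off the lines $u=\pi m$,
\begin{equation}\label{Z}
Z_v=v\Im f,\qquad Z_u=\Im\Omega_f(k)-\Im\Omega_f(u+i0)-v\Re f .
\end{equation}
Hence $Z_{uu}+Z_{vv}=2\Im f=2Z_v/v$ there, which means $\cL U_f=0$. Across the half-line $u=\pi m$, $v>h_m$, the derivative $Z_u$ jumps by $-\int_{\g_m}fv'dt$. This equals $0$ for $f=F$ and $-\frac\pi2J_m$ for $f=-X_J$, which proves \eqref{eq}.

At $k=k_n+i\ve$, by \eqref{tip} and \eqref{F}, we have $y\sim\sqrt{2\nu_n\ve}$ and $\Re\Omega_F(k)-\Re\Omega_F(k_n)=-a_ny+o(y)$. The averaged term in \eqref{U} equals $\Re\Omega_F(k_n)+O(\ve^{3/2})$. This gives the last claim.
\end{proof}

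\begin{lemma}\label{La}
We have
\begin{equation}\label{an}
h_n\le a_n\le 3(1+H)\tanh h_n .
\end{equation}
In $\cK$ we have $y\le2uv$ and
\begin{equation}\label{Wy}
v\le W/y\le 2\max\{v,2H\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $y$ is harmonic, $w=y_v-y/v$ solves $\cL w=0$. By 2.2, $w$ tends to zero at infinity and at all boundary points other than the tips. At the tips $\liminf w\ge0$, because $y_v=\Re(1/k')>0$ and $y/v\to0$. Hence $w\ge0$. Now $\cL(W-vy)=2w\ge0$, and $W-vy$ vanishes on $\pa\cK$ and at infinity. So $W\ge vy$, and Lemma \ref{LU} gives $a_n\ge h_n$.

The maximum principle also gives $W\le2uv^2$ and $2u(v-H)\le y\le2uv$. Let $L\ge2H$. Then $W\le2Ly$ on the line $v=L$. As $W$ is subharmonic and $2Ly-W=2uv(2L-v)+o(1)$ at infinity, the same holds for $v\le L$. This proves \eqref{Wy}.

For the upper bound in \eqref{an} consider the meromorphic function
$$
g=\frac{\tan k}{k'}=\frac{\D^2-1}{\D\D'} .
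$$
Its poles are $\la_1,\dots,\la_N$, with residues $-b_n$, $b_n=\nu_n\tanh h_n$, and the points $E_j$, with residues $-\D'(E_j)^{-2}$. It is $O(|\la|^{1/2})$ on the circles $|\la|=(\pi j)^2$, $j\to\infty$. Therefore $S=g+\sum b_n/(\la-\la_n)$ satisfies $S'=\sum_j\D'(E_j)^{-2}(\la-E_j)^{-2}$, which is positive on the gaps. There $gv'=\tanh v\ge v/(1+H)$, so
$$
\frac\pi2(Mb)_m=\int_{\g_m}(g-S)v'dt=\int_{\g_m}(\tanh v+vS')\,dt\ge\frac\pi2\,\frac{I_m}{1+H}.
$$
Applying $M^{-1}$ we get $\nu_n\pa_Ih_n\le(1+H)b_n$.
\end{proof}

{\bf 3.2. Heights and actions.}

\begin{lemma}\label{Lh}
Estimate \eqref{HI} holds on $\cO_N$. Moreover,
\begin{equation}\label{len}
I_n\le Ch_n^2(n+h_n),\qquad \la_N^+-\la_0^+\le C(N+H)^2,\qquad H^3\le C\|I\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Extend $y$ by zero outside $\cK$. We get a non-negative subharmonic function whose Laplacian is the image of the Lebesgue measure on $\R$ under $t\mapsto k(t)$. By Jensen's formula and $y\le2uv$, the mass of the disc $|k-\pi n|\le r$, $n\ge0$, is at most $Cr(n+r)$. Taking $r=h_n$ we get $|\g_n|\le Ch_n(n+h_n)$, and so the first estimate. Taking $n=0$, $r=\pi N+H$ we get the second.

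Since $2uv-y$ vanishes on the boundary of the quadrant and at infinity,
$$
2uv-y(k)=\sum_m\int_{\g_m}\mathcal G(k,k(t))\,dt,\qquad
\mathcal G(k,\tilde k)=\frac1{4\pi}\log\Big(1+\frac{16uv\tilde u\tilde v}{|k^2-\tilde k^2|^2}\Big),
$$
where $\mathcal G$ is the Green function of the quadrant. Choose $n$ with $h_n=H$ and integrate over the segment $\Sigma=\pi n+i[H/2,H]$, on which $y=0$:
$$
\frac34\pi nH^2=\sum_m\int_{\g_m}\varphi(k(t))\,dt,\qquad \varphi(k)=\int_{H/2}^H\mathcal G(k,\pi n+is)\,ds .
$$
We claim that for $k=\pi m+iv$, $0\le v\le H$,
$$
\varphi(k)\le C\,\frac{nv}H\Big(1+\frac{|m-n|}H\Big)^{-3}.
$$
Let $d=\operatorname{dist}(k,\Sigma)$. If $d\ge H/4$, then $d\ge c(H+|m-n|)$. Since $|k+\tilde k|\ge\max\{u,d\}$ for $\tilde k\in\Sigma$, we get $\varphi\le2nvH^2/d^3$, as required. If $d<H/4$, then $v\ge H/4$ and $|m-n|\le H$, so it suffices to show $\varphi\le\pi n$. This holds because $\mathcal G$ is less than the Green function of the half-plane $u>0$, whose integral over the line $\tilde u=\pi n$ is $\min\{u,\pi n\}$.

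The claim gives
$$
H^3\le C\sum_mI_m\Big(1+\frac{|m-n|}H\Big)^{-3}\le C\min\big\{\|I\|_1,\ (1+H)^{1/2}\|I\|_2,\ (1+H)\|I\|_\infty\big\},
$$
which implies the remaining assertions.
\end{proof}

\section{Proof of Theorem \ref{T1}}

{\bf 4.1. The lower bound.}
From $\D'/\D=\sum_{j\ge1}(\la-E_j)^{-1}$ we get
\begin{equation}\label{rho}
\sum_{j\ge1}\frac1{E_j-\la_n}=0,\qquad \sum_{j\ge1}\frac1{(E_j-\la_n)^2}=\frac{\tanh h_n}{\nu_n}=:\frac1{\rho_n^2}.
\end{equation}
Hence $(\la_n-\rho_n,\la_n+\rho_n)\subset(E_n,E_{n+1})$. By partial fractions, the vectors
$$
e_n=(e_n(j))_{j\ge1},\qquad e_n(j)=\frac{\rho_n}{E_j-\la_n},
$$
are orthonormal in $\ell^2$. Put $\eta_n=1+h_n$ and $r_n=\rho_n\sqrt{\eta_n}$.

\begin{lemma}\label{Lloc}
We have $v(\la)\le2\eta_n$ for $|\la-\la_n|\le r_n$, $\Im\la\ge0$, and
$$
\int_{|t-\la_n|>r_n}\frac{v(t)\,dt}{(t-\la_n)^2}\le\frac{4\pi\sqrt{\eta_n}}{\rho_n}.
$$
\end{lemma}

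\begin{proof}
Use $|1-z|\le\exp(-\Re z+|z|^2/2)$ and \eqref{rho}. For $|\la-\la_n|\le r_n$ this gives
$$
\sinh v\le|\D(\la)|=\cosh h_n\prod_{j\ge1}\Big|1-\frac{\la-\la_n}{E_j-\la_n}\Big|\le e^{h_n+\eta_n/2}\le\sinh2\eta_n .
$$
Since $v$ is positive and harmonic in $\C_+$, the Poisson integral of its boundary values at $\la_n+ir_n$ is at most $2\eta_n$. This yields the second estimate.
\end{proof}

Let $\zeta_n=\sqrt{\eta_n}\,x_n/\rho_n$. Then $\zeta_n^2=\eta_n\nu_n\tanh h_n\,(\pa_Jh_n)^2\le2h_n\nu_n(\pa_Jh_n)^2$. So \eqref{hess} and \eqref{an} give $Q\ge8\|\zeta\|_2^2$. Since $J=Mx$, the lower bound in \eqref{main} on $\cO_N$ is a consequence of the following lemma.

\begin{lemma}
The matrix $(M_{mn}\rho_n/\sqrt{\eta_n})_{m,n=1}^N$ has norm at most $C\sqrt{1+H}$.
\end{lemma}

\begin{proof}
For $0\le m\le N$, $m\ne n$, write
$$
\frac\pi2|M_{mn}|\frac{\rho_n}{\sqrt{\eta_n}}=\frac{\rho_n}{\sqrt{\eta_n}}\int_{\g_m}\frac{v\,dt}{(t-\la_n)^2}=A_{mn}+B_{mn},
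$$
where $A_{mn}$ is the part of the integral over $|t-\la_n|\le r_n$. Put $A_{nn}=B_{nn}=0$. Since $|t-\la_n|\ge\rho_n$ on $\g_m$, Lemma \ref{Lloc} gives
\begin{equation}\label{col}
\sum_{m=0}^NA_{mn}\le4\sqrt{\eta_n},\qquad \sum_{m=0}^NB_{mn}\le4\pi .
\end{equation}
By \eqref{M} this bounds the diagonal of our matrix. It remains to estimate the $N\times N$ matrices $A$ and $B$.

For $m\ne n$ we have
$$
0\le A_{mn}\le2\sqrt{1+H}\int_{E_m}^{E_{m+1}}\frac{\rho_n\,dt}{(t-\la_n)^2}=2\sqrt{1+H}\,\big(e_n(m)-e_n(m+1)\big).
$$
By orthonormality, the matrix $e_n(m)-e_n(m+1)$ has norm at most $2$. So its off-diagonal part has norm at most $4$, and $\|A\|\le8\sqrt{1+H}$.

Next we bound the row sums of $B$. Fix $m$, let $l=|\g_m|$, and let $p$ be the number of zeros $E_j$ within distance $l$ of $\g_m$. On $\g_m$ we have
$$
(\log|\D|)''=-\sum_j(t-E_j)^{-2}\le-p/(4l^2),
$$
and $\log|\D|$ vanishes at both ends. Hence $p/32\le\log\cosh h_m\le h_m$. By interlacing, at most $p$ points $\la_n$, $n\ne m$, lie within distance $l$ of $\g_m$. For each of them $B_{mn}\le4\pi$.

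For the other $n\neq m$ and for $t\in\g_m$ we have $|t-\la_n|\ge\max\{l,\rho_n\}$. The intervals $|s-\la_n|<\rho_n/2$ are disjoint, so the sum over these $n$ satisfies
$$
\sum\frac{\rho_n}{(t-\la_n)^2}\le\frac94\int_{|s-t|>l/2}\frac{ds}{(s-t)^2}=\frac9l .
$$
Thus they contribute at most $9h_m$, and $\sum_nB_{mn}\le CH$. Together with \eqref{col}, Schur's test gives $\|B\|^2\le CH$.
\end{proof}

{\bf 4.2. The upper bound.}
Since $M^{-1}\ge0$ and $a_n>0$, the sum \eqref{hess} does not decrease if each $J_m$ is replaced by $|J_m|$. So we assume $J\ge0$. Then $\sigma\ge0$ and $\tau\ge0$. Put
$$
J^*(u)=\sup_{r\ge1}r^{-1}\sigma([u-r,u+r]).
$$
We have $J_m\le J^*(\pi m)\le2J^*(u)$ for $|u-\pi m|\le1$. By the Hardy--Littlewood theorem, $\int (J^*)^2du\le C\|J\|_2^2$.

For $R>0$ the points $\pi n$ with $h_n>R$ cut $(0,\infty)$ into open intervals, which we call \emph{intervals of level $R$}. For such an interval $\omega$ and for $u\in\omega$ define
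$$
\Pi_R(u)=\cK\cap(\omega\times(0,R]),\qquad \ve_R(u)=\min\{1,|\omega|/R\},\qquad \alpha_R(u)=\sup_{\Pi_R(u)}W/y .
$$
Note that $\alpha_R(u)$ is non-decreasing in $R$. We shall see that the slits of height comparable to $R$ contribute at most $C\int\alpha_R\ve_R^2(J^*)^2du$ to $Q$, and that the sum of $\alpha_R\ve_R^2$ over dyadic $R$ is controlled by a telescoping sum.

\begin{lemma}\label{Ltips}
If $h_n\le1$, then $h_n\nu_n(\pa_Jh_n)^2\le CJ^*(\pi n)^2$. If $\omega$ is an interval of level $R\ge1$, then
$$
\sum_{\pi n\in\omega,\ R/8<h_n\le R/4}\nu_n(\pa_Jh_n)^2\le C\int_\omega\ve_R^2\,(J^*)^2du .
$$
\end{lemma}

\begin{proof}
\emph{Pointwise bounds.} The function
$$
\theta(u,v)=\frac1\pi\Big(1-\frac{|u|}v\arctan\frac v{|u|}\Big)=\frac1{\pi v}\int_0^v\frac{s^2ds}{u^2+s^2}\le\frac{v^2}{u^2+v^2}
$$
is positive and solves $\cL\theta=\delta(u)/v$ for $v>0$. By the maximum principle $\tau\le\int\theta(u-u',v)\,d\sigma(u')$. Hence, for $R\ge1$,
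\begin{equation}\label{t1}
\tau(u,v)\le CRJ^*(u_0)\qquad\text{if}\quad |u-u_0|\le R,\quad v\le R .
\end{equation}
We claim that
\begin{equation}\label{t2}
\tau(u_0,v)\le CR\,\ve_R^2J^*(u_0)\qquad\text{if}\quad u_0\in\omega,\quad R/16\le v\le R/2 .
\end{equation}
By \eqref{t1} we may assume $l=|\omega|<R$. Let $g$ solve $-g''=\sigma$ in $\omega$ and vanish at its ends. Then $0\le g\le l\sigma(\omega)\le l^2J^*(u_0)$ and $\cL(g/v)=\sigma/v$. The function $\tau$ vanishes on the boundary of $\Pi_R(u_0)$ except for the top side, where \eqref{t1} applies. The maximum principle gives
$$
\tau\le\frac{g(u)}v+CRJ^*(u_0)\,e^{(v-R)/l}\cos\frac{u-u_0}l\qquad\text{in }\Pi_R(u_0),
$$
and \eqref{t2} follows.

\emph{A Rellich identity.} For the first assertion let $D$ be the disc $|k-k_n|<h_n/2$ and $d=h_n$. For the second let $D=\omega\times(R/16,R/2)$ and $d=R$. In both cases $v\asymp d$ in $D$. Choose smooth cut-off functions $0\le\phi,\psi\le1$ with gradients at most $C/d$, such that $\phi=1$ at the tips in question and $\psi=1$ on the support of $\phi$. In the first case they have compact support in $D$. In the second they depend only on $v$ and have compact support in $(R/16,R/2)$. If $\omega$ is unbounded, then $\tau,\nabla\tau=O(1/u)$ in $D$, so no terms come from infinity below.

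Consider the vector field $S=(2\tau_u\tau_v,\ \tau_v^2-\tau_u^2)$. Its normal component vanishes on the vertical parts of $\pa\cK$. By \eqref{Z}, $\tau_v$ is continuous in $\cK$, so \eqref{eq} gives
$$
\operatorname{div}S=2v^{-2}(\tau^2)_v-2v^{-1}\tau_v\,\sigma\qquad\text{in }\cK.
$$
Near $k_n$, \eqref{Z} gives $\tau_u-i\tau_v=X_J+O(1)$. So by \eqref{tip} the flux of $S$ out of a small circle around $k_n$ tends to $\pi x_n^2/\nu_n$. Integrating by parts we obtain
$$
\pi\sum_{k_n\in D}\phi(k_n)\nu_n(\pa_Jh_n)^2=\iint_D\Big(2\tau^2\Big(\frac\phi{v^2}\Big)_v-S\cdot\nabla\phi\Big)du\,dv-2\iint_D\tau\Big(\frac\phi v\Big)_vd\sigma\,dv .
$$
Testing \eqref{eq} with $\psi^2\tau$ gives
$$
\iint_D\psi^2|\nabla\tau|^2du\,dv\le4\iint_D\tau^2|\nabla\psi|^2du\,dv+2\iint_D\frac\tau v\,d\sigma\,dv .
$$
As $|S|=|\nabla\tau|^2$, we conclude that
$$
\sum_{k_n\in D}\phi(k_n)\nu_n(\pa_Jh_n)^2\le\frac C{d^3}\iint_D\tau^2du\,dv+\frac C{d^2}\iint_D\tau\,d\sigma\,dv .
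$$
In the first case insert \eqref{t1} with $R=2$, $u_0=\pi n$. In the second insert \eqref{t2} and use $\int_\omega J^*d\sigma\le C\int_\omega(J^*)^2du$.
\end{proof}

\begin{lemma}\label{Ldecay}
There is an absolute constant $\kappa=2^{j_0}$, $j_0\in\mathbb N$, such that
$$
\alpha_R(u_0)\le\big(1-c\,\ve_R(u_0)^2\big)\,\alpha_{\kappa R}(u_0)
$$
for all $R>0$ and all $u_0>0$, $u_0\notin\pi\mathbb Z$.
\end{lemma}

\begin{proof}
Let $\omega\ni u_0$ be the interval of level $R$, and write $\ve=\ve_R(u_0)$, $\alpha=\alpha_{\kappa R}(u_0)$. Take any point of $\Pi_R(u_0)$, and let $t_0+iy_0$ be the corresponding value of $\la$. Since $\pa v/\pa y=\Re k'>0$, there is $r>y_0$ with $v(t_0+ir)=2R$. This monotonicity and Harnack's inequality give $v\le\kappa R$ in the half-disc $D=\{\la\in\C_+:|\la-t_0|<4r\}$, with an absolute $\kappa$. The set $k(D)$ is connected, so it lies in $\Pi_{\kappa R}(u_0)$. Thus $0\le W/y\le\alpha$ in $D$.

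We first show that
\begin{equation}\label{s}
s:=r|k'(t_0+ir)|\ge c\,\ve R .
\end{equation}
The Herglotz representation of $ik'$ gives $|k'(t+ir)|\le Cs/r$ for $|t-t_0|\le r$. As $1/|\la|$ is locally integrable in the plane, it also gives
$$
\int_{t_0-r}^{t_0+r}\int_0^r|k'(t+iy)|\,dy\,dt\le Crs .
$$
Hence there are real $t_-<t_0<t_+$ with $|k(t_\pm)-k(t_0+ir)|\le C_1s$, where $C_1$ is absolute. If $C_1s\ge R$, then \eqref{s} holds. Otherwise $v(t_\pm)>R$. The part of $\pa\cK$ adjacent to $\Pi_R(u_0)$ corresponds to a real interval on which $v\le R$ and $u$ runs through $\overline\omega$. This interval contains $t_0$, because $v\le R$ on the segment $[t_0,t_0+iy_0]$. So it lies between $t_-$ and $t_+$. Therefore $|\omega|\le u(t_+)-u(t_-)\le2C_1s$, and \eqref{s} holds again.

Now regard $g=\alpha-W/y$ as a function of $(t,Y)\in\R\times\R^3$, where $\la=t+i|Y|$. It is defined in the ball of radius $4r$ about $(t_0,0)$, off the axis $Y=0$. There $0\le g\le\alpha$ and, by \eqref{eq},
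$$
-\nabla^2_{\R^4}\,g=\frac{W_{tt}+W_{yy}}y=\frac{2|k'|^2}{v^2}(\alpha-g)\ge0 .
$$
The axis is polar, so $g$ extends to a superharmonic function in the ball. Let $B$ be the ball of radius $r/2$ about $(t_0,r,0,0)$. By \eqref{s} and Koebe's distortion theorem, $-r^2\nabla^2g\ge c\,\ve^2(\alpha-g)$ in $B$. Apply the mean value inequality and the Riesz decomposition in the ball of radius $3r$ about $z_0=(t_0,y_0,0,0)$. They give
$$
g(z_0)\ge\frac c{r^4}\int_B\big(g-r^2\nabla^2g\big)\ge c\,\ve^2\alpha .
$$
Since the point of $\Pi_R(u_0)$ was arbitrary, the lemma follows.
\end{proof}

We can now estimate \eqref{hess}. By \eqref{an} and Lemma \ref{Ltips}, the terms with $h_n\le1$ contribute at most $C(1+H)\sum J^*(\pi n)^2\le C(1+H)\|J\|_2^2$. Each remaining $n$ satisfies $R/8<h_n\le R/4$ for exactly one $R=2^j$ with $8\le R<8H$, and then $a_n\le\alpha_R(\pi n)$ by Lemma \ref{LU}. By Lemma \ref{Ltips}, these terms contribute at most
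$$
C\int_0^\infty\Big(\sum_R\alpha_R\,\ve_R^2\Big)(J^*)^2du .
$$
Lemma \ref{Ldecay} and \eqref{Wy} give, for almost every $u$,
$$
\sum_R\alpha_R\,\ve_R^2\le C\sum_R(\alpha_{\kappa R}-\alpha_R)\le Cj_0\,\alpha_{8\kappa H}\le CH .
$$
Hence $Q\le C(1+H)\|J\|_2^2$.

\medskip
{\bf 4.3. End of the proof.}
We have proved \eqref{main} and \eqref{HI} for $I\in\cO_N$, $J\in\R^N$, with constants independent of $N$. For general $I,J$ take $I^N\in\cO_N$ and $J^N\in\R^N$ converging to them in $\ell^2$. The Hessian is continuous by the analyticity theorem of \cite{KMMT}, and $H$ is continuous by 2.1. So both estimates pass to the limit. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}

{\bf Proof of Theorem \ref{T2}.}
Theorem \ref{T1} gives the lower bound for the infimum and the upper bound for the supremum in \eqref{sharp}. The formula
\begin{equation}\label{taylor}
V(I)=\int_0^1(1-s)\,d^2V(sI)(I,I)\,ds
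\end{equation}
then gives $V\le Cr^2(1+r)^{2/5}$ for $\|I\|_2=r$. By \eqref{len}, $nh_n^2\ge c\min\{I_n,I_n^{2/3}\}$. So \eqref{act} yields
$$
V\ge c\sum_n nh_n^2I_n\ge c\sum_n\frac{I_n^2}{(1+I_n)^{1/3}}\ge\frac{cr^2}{(1+r)^{1/3}}
$$
on each $\cO_N$, and the resulting bound holds on $\ell^2_+$ by continuity. This proves the theorem for $r\le6$. For $r>6$ it remains to show that the four bounds are attained.

For $I=(r,0,0,\dots)$, \eqref{len} gives $H^3\le Cr$. So $V\le Cr^{5/3}$ by \eqref{act}.

For the other three bounds let $N\ge2$ be the integer part of $r^{2/5}$. Take $I\in\cO_N$ with $I_n=rN^{-1/2}\asymp N^2$ for $n\le N$. By Lemma \ref{Lh} and $I_n\le h_n|\g_n|$,
\begin{equation}\label{ex}
H\le CN,\qquad \la_N^+-\la_0^+\le CN^2,\qquad |\g_n|\ge cN\quad(n\le N).
\end{equation}
Hence at least half of the indices $n\le N/2$ satisfy $|\g_n|\le CN$, and therefore $h_n\ge cN$. By \eqref{act}, $V\ge cN^6\ge cr^{12/5}$. By \eqref{taylor}, the supremum in \eqref{sharp} is then at least $cr^{2/5}$.

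Fix one such index $n$, and let $d\le CN$ be the distance from $\la_n$ to the nearer end of $\g_n$. We claim that $\rho_n\ge cd$. By \eqref{ex} the zeros $E_1,\dots,E_{N+1}$ are $cN$-separated, so they contribute at most $C/d^2$ to the second sum in \eqref{rho}. The other zeros satisfy $E_j-\la_n\ge cN^2$, since $n\le N/2$. With $\la=\la_n+iN^2$ this gives
$$
cN^4\sum_{j>N+1}\frac1{(E_j-\la_n)^2}\le\frac12\sum_{j\ge1}\log\Big(1+\frac{N^4}{(E_j-\la_n)^2}\Big)=\log\Big|\frac{\D(\la)}{\D(\la_n)}\Big|\le v(\la).
$$
The maximum principle in $\C\setminus[\la_0^+,\infty)$ gives $v(\la)\le H+\Im\sqrt{\la-\la_0^+}\le CN$, and the claim follows. Also
$$
M_{nn}=\frac2\pi\int_{\g_n}\frac{|v'|\,dt}{|t-\la_n|}\ge\frac{2h_n}{\pi d}.
$$
Take $J=Mx$, where $x_n=\rho_n$ and all other $x_m$ vanish. Then $\|J\|_2\ge M_{nn}\rho_n\ge cN$. On the other hand, \eqref{hess}, \eqref{rho} and \eqref{an} give $Q=16a_n\coth h_n\le CN$. So $Q\le CN^{-1}\|J\|_2^2\le Cr^{-2/5}\|J\|_2^2$. \qed

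\medskip
{\bf Proof of Theorem \ref{T3}.}
Define an even measure $\mu_n$ of mass $I_n$ on $[-h_n,h_n]$ by
$$
\int f\,d\mu_n=\frac1\pi\int_{\g_n}\int_{-v(t)}^{v(t)}f(s)\,ds\,dt .
$$
Let first $I\in\cO_N$. By \eqref{act}, $V=24\pi\sum n\int s^2d\mu_n$. Extend $\la(k)$ by reflection in both axes. Its jump at the point $\pi n+is$ of a slit is $|\{t\in\g_n:v(t)>|s|\}|$, which is $\pi$ times the H\"older continuous density of $\mu_n$. Since $\la(k)$ is even and $\la-k^2\to0$ at infinity, Cauchy's formula gives
$$
\la(k)=k^2+\frac12\sum_m\int\Big(\frac1{k-\pi m-is'}-\frac1{k+\pi m-is'}\Big)d\mu_m(s').
$$
On the $n$-th slit $\Im\la=0$, that is,
$$
4\pi ns=\sum_m\ \mathrm{p.v.}\!\int\frac{\chi_{n-m}(s-s')-\chi_{n+m}(s-s')}{s-s'}\,d\mu_m(s'),\qquad \chi_j(s)=\frac{s^2}{\pi^2j^2+s^2}.
$$
Multiply by $s$, integrate against $\mu_n$, sum over $n$ and symmetrize. As $\chi_0=1$, we obtain the virial identity
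\begin{equation}\label{vir}
V-3\|I\|_2^2=3\sum_{m,n\ge1}T_{mn},
\end{equation}
where
\begin{align*}
T_{mn}&=\iint(\chi_{n-m}-\chi_{n+m})(s-s')\,d\mu_n(s)\,d\mu_m(s')\ge0\qquad(m\ne n),\\
T_{nn}&=-\iint\chi_{2n}(s-s')\,d\mu_n(s)\,d\mu_n(s').
\end{align*}

It suffices to prove the extension for $3<p<\infty$. By 2.1, each $T_{mn}$ is defined and continuous on $\ell^p_+$. Fix $\beta\in(1-3/p,1)$. On a bounded subset of $\ell^p_+$ the moment $P_{-1}$ is bounded. So \eqref{tail} gives, with $C'$ depending on the subset,
$$
|T_{mn}|\le C\,\frac{I_mI_n(h_m^2+h_n^2)}{(1+|m-n|)^2}\le C'\,\frac{I_mI_n(I_m+I_n)}{(1+|m-n|)^{2-\beta}\max\{m,n\}^\beta}.
$$
Apply H\"older's inequality on each diagonal $m-n=\mathrm{const}$. Since $(n^{-\beta})\in\ell^{p/(p-3)}$ and $2-\beta>1$, the series in \eqref{vir} converges uniformly on bounded subsets of $\ell^p_+$. Its sum is continuous, and by density \eqref{vir} holds on all of $\ell^2_+$. This is the required extension.

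Finally, let $I\in\cO_N$ have $I_n=\ve\le1$ for $n\le N$. By \eqref{HI} and \eqref{len}, $H\le C$ and $h_n^2\ge c\ve/n$. Hence $T_{nn}\ge-C/n^2$. Also $(\chi_1-\chi_{2n+1})(s)\ge cs^2$ for $|s|\le2H$. So for $n<N$, by \eqref{act},
$$
T_{n,n+1}\ge c\,\ve\int s^2d\mu_n\ge c\,\ve^2h_n^2\ge c\,\ve^3/n .
$$
Thus $V-3\|I\|_2^2\ge c\,\ve^3\log N-C$, which is unbounded as $N\to\infty$. \qed

\end{document}
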